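# EXACT ISCO OF A SPINNING PARTICLE AROUND AN IMPROVED ROTATING BLACK HOLE

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the conditions for the Innermost Stable Circular Orbit (ISCO) of a spinning test particle in the equatorial plane of the quantum improved Rotating Black Hole (RBH). The solution is parametric, includes Kerr, and involves no expansion in the particle's spin $s$ or in the quantum parameters $\omega$ and $\gamma$. We then prove that the ISCO radius strictly decreases with $\omega$ and $\gamma$ for every black hole of the family, for both senses of rotation and for all $|s|\le M/2$. Some restriction on $s$ is necessary: at $s\approx1.513M$, where the orbit is still timelike, the quantum correction with the standard value $\gamma=9/2$ enlarges the ISCO. We also show that a small aligned spin moves a nondegenerate ISCO inward for any running gravitational constant $G(r)$.

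## 1. Introduction

The ISCO marks the inner edge of a thin accretion disk and the end of a slow inspiral, so its position is a natural probe of black hole geometry. Bardeen, Press and Teukolsky [1] found it in closed form for Kerr geodesics. For spinning particles, the Kerr problem was treated numerically by Suzuki and Maeda [2] and by Hackmann et al. [3], among others [4]. Favata [5] and Jefremov et al. [6] obtained the corrections linear in the spin, and Ref. [6] also treats the corotating orbit of extreme Kerr exactly. Recent analytic results remain linear in the spin, both in Kerr [7] and in a Kerr-like metric with a quadrupole [8]. Formulas for general static backgrounds are known at first order in the spin and in the deformation from Schwarzschild; see Ref. [9] and the work credited there.

The background considered here comes from Quantum Einstein Gravity. Bonanno and Reuter [10] inserted a running gravitational constant in the Schwarzschild metric, and rotating versions were constructed by Reuter and Tuiran [11] and by Torres [12]. Geodesic ISCOs in such metrics were studied in Refs. [13, 14].

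Ladino and Larrañaga [15] added the spin of the particle. From numerical solutions at selected parameter values, they concluded that the horizon and the ISCO are smaller than their classical counterparts and shrink as the quantum parameters grow. A similar numerical analysis exists for the charged static solution [16].

Here we prove the conclusion of Ref. [15] about these radii for the whole black hole family when $|s|\le M/2$, and show that it fails for the ISCO at a larger spin. Sec. 2 collects the properties of the background. Sec. 3 gives the equations of motion, and Sec. 4 reduces radial stability to one exact inequality. In Sec. 5 we solve the ISCO conditions and determine how the solution depends on the parameters. Sec. 6 contains the conclusions, and the longer estimates are in the Appendix.

## 2. The Quantum Improved Rotating Black Hole

With $G_0=c=1$, the line element is [12]

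$$ds^2=-\frac{\Delta}{\Sigma}(dt-a\sin^2\theta\,d\phi)^2+\frac{\Sigma}{\Delta}dr^2+\Sigma\,d\theta^2+\frac{\sin^2\theta}{\Sigma}\left[(r^2+a^2)d\phi-a\,dt\right]^2,\tag{1}$$

where $\Sigma=r^2+a^2\cos^2\theta$, $\Delta=r^2+a^2-2MG(r)r$ and $G(r)=r^3/[r^3+\omega(r+\gamma M)]$. We write

$$\psi=\frac{MG(r)}{r}=\frac Mg,\qquad g=r+\frac{\lambda}{r}+\frac{\mu}{r^2},\qquad \lambda=\omega,\quad\mu=\omega\gamma M,\tag{2}$$

and treat $\lambda,\mu\ge0$ as independent. Kerr is $\lambda=\mu=0$, and $\lambda=0$ is the rotating Hayward metric [17]. We call the solution a black hole if $\Delta$ has a positive zero, and denote the largest one by $r_+$. It is subextremal if $\Delta$ takes negative values.

Throughout, **a prime denotes $r\,d/dr$**. We define

$$\alpha=\frac ar,\qquad F^2=\frac{\Delta}{r^2}=1-2\psi+\alpha^2,\qquad q=-\psi',\qquad f=FF'=q-\alpha^2,$$

$$n=2-\frac{q'}{q},\qquad\chi=n(n-2)-n'.\tag{3}$$

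In Kerr, $q=M/r$ and $n=\chi=3$. In general, with $\bar\lambda=\lambda/r^2$ and $\bar\mu=\mu/r^3$,

$$q=\frac Mr\,\frac{1-\bar\lambda-2\bar\mu}{(1+\bar\lambda+\bar\mu)^2}.\tag{4}$$

The function $r^2q$ is strictly increasing wherever it is positive, so $f$ changes sign at most once. Since $f(r_+)\ge0$, we have $f>0$ and $\bar\lambda+2\bar\mu<1$ outside the horizon. If $f(r_+)=0$, then $F^2$ has its global minimum at $r_+$. Hence $f(r_+)>0$ for a subextremal hole.

For $r>r_+$, let $k=g'/g$ and $h=g''/g'$. The relations $g'\le g\le g''$, $g''+g'\le2g$ and $g'''+2g''-g'-2g=0$ give

$$n=2+2k-h,\qquad0<k\le1,\qquad1\le kh\le2-k,\tag{5}$$

$$k'=k(h-k)\ge0,\qquad h^2-1\le-h'=h^2+2h-1-\frac2k\le(h-1)(h+2).\tag{6}$$

In particular, $n\le3$ and $n'\ge0$, with both inequalities strict except in Kerr.

We will need the following bounds outside the horizon:

$$r_+\ge M,\qquad|a|\le M,\qquad q\le\frac Mr,\qquad F\le1-\frac Mr,\qquad|\alpha|F\le f.\tag{7}$$

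To obtain them, note that $d(rG)/dr=(1+3\bar\lambda+4\bar\mu)/(1+\bar\lambda+\bar\mu)^2\ge1$ for $r\ge r_+$. Thus $d\Delta/dr\le2(r-M)$, which gives $r_+\ge M$ and $\Delta\le(r-M)^2$. The bounds on $a$ and $q$ follow from $G\le1$ and Eq. (4). For $a\ne0$, the last bound follows by integrating $(f^2/\alpha^2-F^2)'=2fq(3-n)/\alpha^2\ge0$ from $r_+$.

Finally, the positive function $y_0=\sqrt q-\alpha$ satisfies

$$(F^2-y_0^2)'=n\sqrt q\,y_0.\tag{8}$$

Therefore, if $n$ vanishes at some radius outside the horizon, then $y_0>F$ at that radius.

## 3. Equations of Motion for a Spinning Particle

For a particle of unit mass, the Mathisson–Papapetrou–Dixon equations [18] with the Tulczyjew condition are

$$\frac{Dp^\mu}{d\tau}=-\frac12R^\mu{}_{\nu\rho\sigma}u^\nu S^{\rho\sigma},\qquad\frac{DS^{\mu\nu}}{d\tau}=p^\mu u^\nu-p^\nu u^\mu,\qquad p_\mu S^{\mu\nu}=0,\tag{9}$$

with $p_\mu p^\mu=-1$ and $S_{\mu\nu}S^{\mu\nu}=2s^2$. We consider equatorial motion with the spin normal to the plane. This section and the next hold for any $G(r)$.

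### 3.1. Tetrad Formalism

On the equator we use Carter's tetrad,

$$e^0=F(dt-a\,d\phi),\qquad e^1=dr/F,\qquad e^3=r\,d\phi-\alpha(dt-a\,d\phi).$$

Numerical indices refer to this frame. The independent nonzero components of the curvature and spin tensors with indices in $\{0,1,3\}$ are

$$R_{0101}=-\frac{(n-1)q}{r^2},\qquad R_{0303}=-R_{1313}=\frac q{r^2},$$

$$S^{01}=-sp^3,\qquad S^{03}=sp^1,\qquad S^{13}=sp^0.\tag{10}$$

### 3.2. Conserved Quantities

Put $\sigma=s/r$ and $\epsilon=\sigma^2q$, and assume $\epsilon<1$. The energy $E$ and total angular momentum $J$ were computed in Ref. [15], following the Kerr calculation of Saijo et al. [19]. Those expressions rearrange to

$$E=Fp^0+(\alpha+\sigma q)p^3,\qquad x\equiv J-(a+s)E=r(1-\epsilon)p^3.\tag{11}$$

### 3.3. The Velocity

Using Eq. (10) and the force equation, the $01$ and $03$ components of the spin equation become

$$(1-\epsilon)(p^0u^1-p^1u^0)=0,\qquad p^0u^3-p^3u^0=\epsilon\left[(n-1)u^0p^3+u^3p^0\right].$$

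Hence

$$(u^0,u^1,u^3)\propto(p^0,\,p^1,\,d\,p^3),\qquad d=1+D,\qquad D=\frac{n\epsilon}{1-\epsilon}.\tag{12}$$

For $n=3$ this is the relation of Ref. [19].

## 4. Effective Potential

By Eqs. (11) and (12), the radial velocity vanishes exactly when $E$ equals

$$V_{\rm eff}(r;x)=F\sqrt{1+p^2}+(\alpha+\sigma q)p,\qquad p=\frac{x}{r(1-\epsilon)}.\tag{13}$$

Circular orbits and marginally stable orbits are the double and triple roots of $E-V_{\rm eff}$. Since $E$ and $J$ are both constant, these are the same orbits that one finds from the potential at fixed $J$ used in Ref. [15].

Define

$$v=\frac{p}{\sqrt{1+p^2}},\qquad y=Fv,\qquad\zeta=\frac{n\sigma q}{1-\epsilon},\qquad b=2\alpha+\zeta(1+\alpha\sigma),\tag{14}$$

so that $D=\sigma\zeta$. Using $p'=-d\,p$, we find

$$V_{\rm eff}'=\frac{\sqrt{1+p^2}}{F}\,(f-by-d\,y^2).\tag{15}$$

Circular orbits thus obey a quadratic equation, as is known in Kerr [4]. For $f,d>0$ it has exactly one positive root,

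$$y=\frac{\Gamma-b}{2d},\qquad\Gamma=\sqrt{b^2+4df},\qquad y\Gamma=f+d\,y^2.\tag{16}$$

The reflection $\phi\to-\phi$ reverses the signs of $a$, $s$ and $y$, so it suffices to study this root for both signs of $a$ and $s$. Then $a<0$ describes counter-rotating orbits and $s<0$ describes anti-aligned spin. The orbit exists if $v<1$, and by Eq. (12) its worldline is timelike if $vd<1$.

It is useful to introduce

$$Y=y+\alpha,\qquad B=1+\sigma Y,\qquad w=\frac{\sigma yB}{1-\epsilon}.\tag{17}$$

The circular orbit equation then reads $y^2+2\alpha y+\zeta yB=f$, and

$$\zeta yB=nqw,\qquad Y^2=q(1-nw),\qquad\Gamma=2Y+\zeta B+Dy.\tag{18}$$

Now we differentiate Eq. (15) at fixed $x$. On a circular orbit $y'=y^2\Gamma/F^2-d\,y$, so $V_{\rm eff}''$ is a positive multiple of

$$\mathcal S=f'-b'y-d'y^2+d\,y\Gamma-(y\Gamma)^2/F^2.$$

The definitions give $f'=(4-n)q-2f$ and $\zeta'=-d\,\zeta-\chi\sigma q/(1-\epsilon)$. With the circular orbit equation, they yield $-b'y-d'y^2=\chi qw+df-y^2$. The orbit is therefore radially stable when

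$$\boxed{\ \mathcal S=C-\frac{(f+d\,y^2)^2}{F^2}>0,\qquad C=q(4-n+\chi w)+2Df+(d^2-1)y^2.\ }\tag{19}$$

## 5. ISCO of a Spinning Test Particle in the Quantum Improved RBH Background

We define $r_{ISCO}$ as the inner edge of the family of stable circular orbits that extends to infinity. Precisely, it is the infimum of the radii $r_1\ge r_+$ such that $\epsilon<1$, $d>0$, $v<1$ and $\mathcal S>0$ for all $r>r_1$.

The equation $\mathcal S=0$ can be solved by choosing local quantities as parameters. Let a hat on $y,Y,\alpha,\zeta,\Gamma$ denote division by $\sqrt q$. The pair $(\bar\lambda,\bar\mu)$ fixes $k$, $n$ and $\chi$ as rational functions. Put $e=\sigma\sqrt q$ and $\hat Y=1-e\xi$. Equation (18) is then linear in $\hat y$, and gives

$$\hat y=\frac{(1-e^2)\,\xi\,(1+\hat Y)}{n(1+e\hat Y)},\qquad\hat\alpha=\hat Y-\hat y,\qquad w=\frac{1-\hat Y^2}{n},\qquad D=\frac{ne^2}{1-e^2}.\tag{20}$$

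At $e=0$, the first formula defines $\xi$. Next, $\mathcal S=0$ determines $R=F^2/q$:

$$P\equiv\frac{y\Gamma}{q}=1-\hat\alpha^2+d\,\hat y^2,\qquad\frac Cq=4-n+\chi w+2DP-D^2\hat y^2,\qquad R=\frac{P^2}{C/q}.\tag{21}$$

Since $\psi=q/k$, the definition of $F^2$ is now linear in $1/q$. We obtain

$$\frac1q=R+\frac2k-\hat\alpha^2,\qquad\frac rM=\frac{k}{(1+\bar\lambda+\bar\mu)\,q},$$

$$a=\hat\alpha r\sqrt q,\qquad s=\frac{er}{\sqrt q},\qquad\lambda=\bar\lambda r^2,\qquad\mu=\bar\mu r^3,\tag{22}$$

$$E=\sqrt q\,\frac{R+\hat y(\hat\alpha+e)}{\sqrt{R-\hat y^2}},\qquad J=(a+s)E+\frac{r(1-e^2)\hat y}{\sqrt{R-\hat y^2}}.$$

These steps are reversible when $|e|<1$, $|\hat\alpha|<1$, $k,d,\hat y>0$ and $R>\hat y^2$. This establishes our first result.

**Result 1.** *Equations (20)–(22) give every marginally stable circular orbit with $nB\ne0$, exactly in all parameters. In units of $M$, the quantities $r$, $a^2$, $s^2$, $\lambda$, $\mu$ and $E^2$ are rational functions of $(e,\xi,\bar\lambda,\bar\mu)$.*

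### 5.1. Schwarzschild and Kerr Backgrounds

In Kerr we set $n=\chi=3$ and $k=1$, and the solution becomes

$$\frac rM=2-\hat\alpha^2+\frac{P^2}{2-\hat Y^2+2DP-D^2\hat y^2},\qquad a=\hat\alpha\sqrt{Mr},\qquad s=e\sqrt{\frac{r^3}{M}}.\tag{23}$$

At $e=0$ this is $r/M=6-8\hat\alpha+3\hat\alpha^2$, the equation of Ref. [1].

For Schwarzschild with $s>0$, we can use $d$ as the only parameter. Here

$$\epsilon=\frac{D}{3+D},\quad\hat\zeta^2=D(3+D),\quad\hat\Gamma^2=d^2+5d-2,\quad\hat y=\frac{2}{\hat\Gamma+\hat\zeta},\quad\frac Cq=2d+(d^2-2)\hat y^2.$$

With $z=\hat\zeta/\hat\Gamma$, the marginal orbits are

$$\frac rM=2+\frac1H,\qquad\frac{s^2}{M^2}=\epsilon\left(2+\frac1H\right)^3,\qquad H=d(1+z)-\frac{d^2+2}{\hat\Gamma^2}.\tag{24}$$

A general circular orbit is stable exactly when $s^2/M^2>\epsilon(2+1/H)^3$, where $\epsilon=s^2M/r^3$. Appendix B shows that the right-hand side has positive derivative in $\epsilon$ for $1<d\le7/5$. In that range, therefore, the orbit (24) has $\mathcal S'>0$, and all larger circular orbits are stable.

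These orbits are also timelike, because

$$(vd)^2\le\frac{d^2C}{\Gamma^2}\le\frac{2d^3}{d^2+5d-2}<1.$$

Thus Eq. (24) gives the physical ISCO for $1<d\le7/5$.

### 5.2. Quantum Improved Black Holes

Let $\delta$ denote $\partial/\partial\lambda$ or $\partial/\partial\mu$ at fixed $r,M,a,s$. Then $\delta g=r^{-i}$, with $i=1$ or $i=2$ respectively. Define

$$\delta F^2=2qT,\qquad\delta q=-qQ,\qquad\delta n=-U,\qquad\delta n'=W.$$

Since $\delta$ commutes with the prime, $U=-Q'$ and $W=-U'$. From $q=Mg'/g^2$ we get

$$T=\frac{r^{-i}}{g'},\qquad Q=T(i+2k),\qquad U=T\left[i(i+h)+2k(i+k)\right],$$

$$W=T\left\{i\left[(i+h)^2-h'\right]+2k\left[(i+k)^2-k'\right]\right\}.\tag{25}$$

Put $L=U+nQ/(1-\epsilon)$. Varying the circular orbit equation and the definitions gives

$$\Gamma\,\delta y=-q(Q-wL),\qquad\delta d=-\frac{\epsilon L}{1-\epsilon},\qquad\delta\chi=-(2n-2)U-W,$$

$$\delta(qw)=qw\left[-\frac{Q}{1-\epsilon}+\left(1+\frac{\sigma y}{B}\right)\frac{\delta y}{y}\right].\tag{26}$$

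We substitute these in Eq. (19) and write $\Pi=y\Gamma/F^2=v^2\Gamma/y$. The result is the exact identity

$$\begin{aligned}\frac{\delta\mathcal S}{q}={}&\Big\{U-w\left[(2n-2)U+W\right]\Big\}+Q\left[2\Pi-(4-n)-2D-\frac{\chi w}{1-\epsilon}\right]\\&-\frac{2(1-v^2)\epsilon PL}{1-\epsilon}+(Q-wL)\mathcal A+2\Pi^2T,\end{aligned}\tag{27}$$

where

$$\mathcal A=4d\,v^2-2(d^2-1)\frac y\Gamma-\frac{\chi w}{P}\left(1+\frac{\sigma y}{B}\right).$$

Call a solution of Eq. (16) *regular* if $r>r_+$, $n>0$, $Y>0$ and $v\le1$. Appendix A proves that, for $|s|\le M/2$, every regular solution satisfies

$$Y^2\ge0.52\,q,\qquad\delta v<0,\qquad\delta d\le0,\qquad\text{and}\qquad\delta\mathcal S>0\ \text{ whenever }\ \mathcal S=0.\tag{28}$$

We now turn these local inequalities into a comparison between two black holes. Fix $M$, $a$ and $|s|\le M/2$. Take distinct pairs with $\lambda_1\le\lambda_2$ and $\mu_1\le\mu_2$, the second of which describes a black hole.

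Along the segment joining them, $\Delta$ strictly increases at every $r>0$. Hence every point of the segment before the last is a subextremal black hole, and $r_+$ strictly decreases.

Let $r_1$ be the ISCO radius of the first hole. Where $n=0$, we have $\zeta=0$ and $y=y_0$, so $v>1$ by Eq. (8). The stable family therefore stays in the region $n>0$, up to and including its endpoint. It cannot reach the horizon, where $f>0$ forces $v\to\infty$. Also, $Y>0$ at large $r$, and the first inequality in (28) prevents $Y$ from vanishing. The solution is thus regular, with $\mathcal S\ge0$, at every $r\ge r_1$.

Fix such an $r$ and move along the segment. While the solution is regular, $v$ strictly decreases. Consequently $n$ cannot reach zero, since that would require $v>1$. Nor can $Y$ reach zero, so the solution stays regular along the whole segment.

By (28), $\mathcal S$ has positive derivative along the segment at each of its zeros. It starts nonnegative, so it is positive afterwards. For the second hole we therefore have $v<1$ and $\mathcal S>0$ at all $r\ge r_1$, and by continuity slightly below $r_1$ as well.

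Since $vd$ also strictly decreases along the segment, the same argument applies when timelike motion is required. We have proved the following.

**Result 2.** *Fix $M$, any $a$ of either sign, and $|s|\le M/2$. On the whole set of $(\lambda,\mu)$ that describe black holes, including the extremal boundary, $r_+$ and $r_{ISCO}$ are strictly decreasing in $\lambda$ and in $\mu$. Hence they strictly decrease with $\omega$, and with $\gamma$ when $\omega>0$. In particular,*

$$r_{ISCO}(M,a,s;\omega,\gamma)<r_{ISCO}^{\rm Kerr}(M,a,s)\qquad(\omega>0,\ \gamma\ge0).\tag{29}$$

*The same holds if the timelike condition $vd<1$ is added to the definition of $r_{ISCO}$.*

### 5.3. Reversal at Large Spin

We now show that Eq. (29) does not extend to all timelike orbits. Take the Schwarzschild ISCO (24) with $d=7/5$. Then

$$\epsilon=\frac2{17},\qquad\hat\Gamma^2=\frac{174}{25},\qquad P=\frac{174-\sqrt{5916}}{70}=1.386921\ldots$$

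The remaining quantities follow from

$$\hat y^2=\frac{P-1}{d},\quad w=\frac{1-\hat y^2}{3},\quad\sigma y=\frac{5(2-P)}{17},\quad\frac y\Gamma=\frac{P}{\hat\Gamma^2},\quad\Pi=\frac{C}{qP},\quad v^2=\frac{C}{\Gamma^2}.$$

Their values are $w=0.241209$, $C/q=2.788945$, $\Pi=2.010890$, $v^2=0.40071$ and $\mathcal A=1.25992$. The orbit has

$$r_*=2.68971\,M,\qquad s_*=1.51303\,M,\qquad(vd)^2=0.7854<1.$$

By Eq. (25), $(Q,U,W)/T$ equals $(3,6,12)$ for $i=1$ and $(4,12,36)$ for $i=2$. The five terms of Eq. (27), divided by $T$, are:

| Variation | First | Second | Third | Fourth | Fifth | Sum |
|---|---|---|---|---|---|---|
| $\partial_\lambda$ | $-2.6835$ | $4.2050$ | $-3.5906$ | $-1.1435$ | $8.0874$ | $4.8747$ |
| $\partial_\mu$ | $-8.2616$ | $5.6067$ | $-5.6741$ | $-2.7403$ | $8.0874$ | $-2.9819$ |

Here $T=r^{-i-1}$ and $\partial_\omega=\partial_\lambda+\gamma M\partial_\mu$, so

$$\left.\frac{\partial\mathcal S}{\partial\omega}\right|_{\omega=0}=\frac{q}{r_*^2}\,(4.8747-1.1086\,\gamma).\tag{30}$$

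This changes sign at $\gamma\approx4.397$. At the standard value $\gamma=9/2$ [10], the bracket equals $-0.114$.

By Sec. 5.1, $\mathcal S'>0$ at $r_*$, and the orbits beyond $r_*$ are stable and timelike. Moreover, $\mathcal S/q\to1$ and $v\to0$ at infinity, uniformly for nearby parameters. The implicit function theorem then shows that $r_{ISCO}$ is smooth near this point, with $\delta r_{ISCO}=-r\,\delta\mathcal S/\mathcal S'$. The strict signs persist for nearby $a$ and $s$, which gives the next result.

**Result 3.** *For each $\gamma\ge4.4$, including $\gamma=9/2$, there is a neighborhood of $(a,s)=(0,s_*)$ in which, for all sufficiently small $\omega>0$, the ISCO is timelike and larger than the Kerr ISCO. There its radius increases with both $\omega$ and $\gamma$.*

Physically, the running of $G$ weakens the attraction, but it also weakens the spin–curvature force that stabilizes an aligned particle. At large spin the second effect can dominate. The examples quoted in the text of Ref. [15] have $\gamma\le2.5$, below the threshold in Eq. (30).

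### 5.4. Dependence on the Spin of the Particle

Finally, let $G(r)$ be any smooth function with $f>0$ on the orbits considered. At $s=0$ we have $y=y_0$, $\Gamma=2\sqrt q$ and

$$\mathcal S=q(4-n-4v^2).$$

A marginal geodesic thus has $4v^2=4-n$, and $0<v<1$ requires $0<n<4$.

At $\sigma=0$, Eqs. (17) and (18) give $\partial_\sigma w=y_0$ and $\partial_\sigma y=-n\sqrt q\,y_0/2$, while $\partial_\sigma d=0$. On the marginal geodesic, Eq. (8) gives $(v^2)'=-nv^2/2$. Hence

$$\partial_\sigma\mathcal S=qy_0(\chi+4nv^2)=qy_0(2n-n'),\qquad\mathcal S'=qN,\qquad N\equiv\tfrac12n(4-n)-n'.$$

If the ISCO is a simple zero of $\mathcal S$, stability outside it implies $N>0$. Since $2n-n'=N+n^2/2$, the sign of the shift is fixed.

**Result 4.** *For any $G(r)$, a simple geodesic ISCO is displaced by a small spin according to*

$$\left.\frac{\partial r_{ISCO}}{\partial s}\right|_{s=0}=-\left(\sqrt q-\frac ar\right)\left(1+\frac{n^2}{2N}\right)<0.\tag{31}$$

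No energy condition is needed. In Kerr, $N=3/2$ and Eq. (31) gives $-4(\sqrt{M/r}-a/r)$, in agreement with Ref. [6].

The simplicity assumption holds for every subextremal improved RBH. Indeed, $Z=(4-n)F^2-4y_0^2$ has the sign of $\mathcal S$ and obeys

$$Z'+\tfrac12nZ=NF^2.$$

We have $N<0$ where $n\le0$. Where $n>0$, Eq. (A.2) below gives $-n''\ge n'$, because the prime acts on $n$ and $n'$ as $-(2\lambda\partial_\lambda+3\mu\partial_\mu)$. So $N'\ge(3-n)n'\ge0$ there, and $N$ changes sign at most once, from negative to positive. Since $Z(r_+)<0$ and $Z\to1$ at infinity, $Z$ has exactly one zero, and $N>0$ at that zero.

## 6. Conclusion

We have reduced the radial stability of a spinning particle to the single inequality (19) and solved the marginal case in parametric form. The solution is exact in the particle's spin, for Kerr as well as for the quantum improved RBH.

For $|s|\le M/2$, the ISCO shrinks with the quantum parameters at every black hole spin and every coupling compatible with a horizon. The same proof covers the rotating Hayward metric. This range contains the compact objects for which the test particle description is appropriate, since their $|s|$ is at most of the order of their own mass.

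At $s\approx1.513M$ the trend is reversed for $\gamma=9/2$, although the orbit is timelike. The conclusion of Ref. [15] therefore requires a bound on the spin that the superluminal constraint does not supply.

We do not claim that $M/2$ is optimal. The best uniform bound lies between $M/2$ and $s_*$. The energy and angular momentum are given exactly by Eq. (22), but we have not proved their monotonicity. As in Ref. [15], all statements concern radial stability in the pole–dipole model. At spins of order $M$, off-plane instabilities [2] and higher multipoles can also matter.

## Appendix A. Proof of the Inequalities (28)

Throughout, the solution is regular and $|s|\le M/2$. Terminating decimals are exact numbers used as bounds.

### A.1. Bounds on the background

By Eq. (5), $n>0$ implies $h<2+4/(1+h)$, so $h<3$. Also $4-n\ge h\ge1$. Equations (5) and (6) give

$$\chi=1+\frac2k-(h-k)(4+6k)\ge-3h-10+10k\ge-3h-10+\frac{10}{h}.$$

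Since $3h+10/h>10$ and $\chi\le n(n-2)$, we obtain

$$-6h\le\chi\le n.\tag{A.1}$$

The variations (25) satisfy

$$Q\le4T,\qquad\tfrac32Q\le U\le(2+h)Q,\qquad U<W\le(2h+1)U.\tag{A.2}$$

The upper bounds hold term by term. For $W$ one uses $(i+h)^2+(h-1)(h+2)\le(2h+1)(i+h)$, valid for $i=1,2$. The lower bounds follow from

$$U-\tfrac32Q\ge T\left[\tfrac12+2k\left(k-\tfrac12\right)\right]>0,\qquad W-U\ge T\left[2+2k^2(n-1)\right]>0.$$

### A.2. Bounds on the orbit

Let $\rho=M/r<1$. From Eq. (7),

$$|\sigma|F\le\tfrac12\rho(1-\rho)\le\tfrac18,\qquad\epsilon\le\tfrac14\rho^3,\qquad0\le D\le\rho^3,\qquad|\sigma Y|\le\tfrac12.\tag{A.3}$$

Thus $B\ge1/2$, and $w$ has the sign of $s$. Moreover $B\le1+\sqrt\epsilon$: for $s\ge0$ because $Y^2\le q$, and for $s<0$ because $Y>0$. Using $2\rho^{3/2}\le\rho+\rho^2$,

$$|w|\le\frac{|\sigma|y}{1-\sqrt\epsilon}\le\frac{2v\rho(1-\rho)}{4-\rho-\rho^2}\le0.16\,v.\tag{A.4}$$

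The last step is $23\rho^2-27\rho+8\ge0$, which holds because the discriminant is $-7$. Equation (18) now gives $0.52\le\hat Y^2\le1.48$.

Let $\eta=wL/Q$. By Eqs. (5) and (A.2),

$$0<L/Q=U/Q+n+D\le4+2k+D\le6+\rho^3.\tag{A.5}$$

With Eq. (A.4), this gives $|\eta|<1$ provided that $2\rho^4(1-\rho)<4-13\rho+11\rho^2$. For $\rho\le0.7$, the left side is below $0.145$ and the right side is at least $7/44$. For $\rho\ge0.7$, the left side is below $0.164$ and the right side is at least $0.29$.

So $|\eta|<1$, and Eq. (26) gives $\delta y<0$ and $\delta d\le0$. As $\delta F>0$, we also have $\delta v<0$. It remains to prove the last assertion in (28).

### A.3. A lower bound on a marginal orbit

Assume $\mathcal S=0$, and set

$$C_0=4-n+\chi w,\qquad\Pi_0=\frac{C_0}{P},\qquad\kappa=\frac{2d\,y}{\Gamma}.$$

Equation (16) gives $0<f/q=P(1-\kappa/2)\le1$. Hence

$$0<\kappa<2,\qquad\kappa\ge2-2/P.\tag{A.6}$$

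By Eqs. (A.1) and (A.4), $|\chi w|\le0.96(4-n)$. Thus $C_0>0$ and $\chi w\le C_0/2$. For $s\ge0$ we have the stronger bound $\chi w\le C_0/3$, since $\chi w\le0.48$. The factor $1+\sigma y/B$ lies in $[3/4,1]$ for $s<0$ and in $[1,9/8]$ for $s\ge0$. In both cases,

$$\chi w\,(1+\sigma y/B)\le C_0/2.$$

Marginality means $\Pi=C/(qP)$. By Eq. (21),

$$\Pi=\Pi_0+D\left(2-\frac{Dy}{\Gamma}\right)\ge\Pi_0+\tfrac32D,$$

because $Dy/\Gamma\le D/d\le1/2$. Also $\epsilon P=(\sigma F)^2\Pi\le\Pi/64$. These facts bound the terms of Eq. (27) as follows:

$$2\Pi-(4-n)-2D-\frac{\chi w}{1-\epsilon}\ \ge\ \Pi_0(2-P)-\frac{\chi w\epsilon}{1-\epsilon}\ \ge\ \Pi_0(2-P)-\frac{\Pi^2}{96},$$

$$\frac{2(1-v^2)\epsilon PL}{1-\epsilon}\le\frac7{24}\Pi Q,\qquad2\Pi^2T\ge\tfrac12\Pi^2Q,$$

$$\mathcal A\ge\frac y\Gamma\left[4d\,\Pi-2D(d+1)\right]-\frac{\Pi_0}{2}\ge\Pi_0\left(2\kappa-\tfrac12\right).$$

Since $1-\eta>0$, they combine to

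$$\frac{\delta\mathcal S}{qQ}\ge I+\Pi_0K+\frac{47}{96}\Pi^2-\frac7{24}\Pi,\tag{A.7}$$

where

$$I=\frac{U-w[(2n-2)U+W]}{Q},\qquad K=2-P+(1-\eta)\left(2\kappa-\tfrac12\right).$$

We record three facts for the case analysis.

First, $K\ge0$ if $\kappa\le1$. In that case $P\le2/(2-\kappa)\le1+\kappa$. The resulting lower bound for $K$ is linear in $\kappa$ and nonnegative at both $\kappa=0$ and $\kappa=1$. It is also immediate that $K\ge0$ if $\kappa>1$ and $P\le2$.

Second, Eq. (18) gives

$$P=2-nw-2\hat Y\hat\alpha+D\hat y^2,\qquad D\hat y^2=\frac{n(\sigma y)^2}{1-\epsilon}.\tag{A.8}$$

Third, for $\alpha<0$, the inequality $|\alpha|y\le|\alpha|F\le f$ reads

$$\hat Y|\hat\alpha|+2\hat\alpha^2\le1.\tag{A.9}$$

Treating $|\hat\alpha|\le1/2$ and $|\hat\alpha|\ge1/2$ separately, we get $-2\hat Y\hat\alpha\le\max(1,\hat Y)$. This bound is trivial for $\alpha\ge0$.

### A.4. The three cases

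**(i) $s<0$.** Here $I\ge\frac32(1-2|w|)>1$ and $\eta<0$. Equation (A.8) gives

$$P\le2+0.48+\sqrt{1.48}+\tfrac1{16}<4.$$

If $\kappa>1$ and $2\le P\le4$, Eq. (A.6) gives $K\ge11/2-P-4/P>0$. Thus $K\ge0$ in all subcases. The last two terms of (A.7) sum to more than $-0.05$, so $\delta\mathcal S>0$.

For the remaining cases, $s\ge0$. Equations (5) and (A.2) then give

$$I\ge\frac UQ\left[1-w(3+4k)\right],\qquad\tfrac32\le\frac UQ\le5.\tag{A.10}$$

**(ii) $s\ge0$ and $\kappa\le1$.** Here $K\ge0$. Since $1-7w\ge1-1.12v\ge-0.12$,

$$I\ge\tfrac32(1-1.12v)-\tfrac72(0.12)=1.08-1.68v.$$

Also $v^2=\kappa\Pi/(2d)\le\Pi/2$, so $1.68v\le0.594(1+\Pi)$. Equation (A.7) becomes

$$\frac{\delta\mathcal S}{qQ}\ge0.486-0.886\,\Pi+0.489\,\Pi^2>0,$$

because the discriminant is negative.

**(iii) $s\ge0$ and $\kappa>1$.** Now $b<0$, so $2\alpha\le b<0$ and $Y<y$. Hence $\sigma Y\le1/8$ and $\epsilon\le1/(64\cdot0.52)$. This improves the earlier bounds to

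$$\frac1{1-\epsilon}\le1.031,\qquad D\le0.031\,n,\qquad w\le\frac v8\cdot\frac98\cdot1.031\le0.145\,v.$$

In Eq. (A.8) we have $D\hat y^2\le nw$ and $\hat Y\le1$, so $P\le3$.

Next we bound $v$. Since $\hat Y^2>1/3$, Eq. (A.9) implies $|\alpha|\le Y$, that is, $|\alpha|\le y/2$. Using $C=v^2\Gamma^2$ with Eqs. (18), (21) and (A.1),

$$(1-v^2)\Gamma^2=(2Y+\zeta B)^2-qC_0\ge4q-4\zeta B|\alpha|-qC_0\ge qn(1-3w)\ge0.565\,nq.$$

On the other hand, $\Gamma^2=b^2+4df\le4d\,q\le4.372\,q$. Thus $1-v^2\ge n/8$, and $v\le1-n/16$.

Equation (5) gives $n\ge3+2k-2/k\ge6k-3$ for $1/2\le k\le1$. So $k\le(n+3)/6$, which is also true when $k<1/2$. For $0<n\le3$ it follows that

$$w(3+4k)\le0.145\left(5+\tfrac23n\right)\left(1-\tfrac n{16}\right)\le0.825,$$

$$\eta\le0.145\,(5+0.365\,n)\left(1-\tfrac n{16}\right)\le0.73.$$

By Eq. (A.10), $I\ge0.2625$. For $2\le P\le3$, Eq. (A.6) and concavity in $P$ give

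$$K\ge2-P+0.27\left(\tfrac72-\tfrac4P\right)\ge-0.415,$$

while $K\ge0$ for $P\le2$. As $\Pi_0\le\Pi$, Eq. (A.7) yields

$$\frac{\delta\mathcal S}{qQ}\ge0.2625-0.707\,\Pi+0.489\,\Pi^2>0,$$

because $0.707^2<0.5<4(0.2625)(0.489)$. This completes the proof of (28).

## Appendix B. The Schwarzschild Branch

Let $H_d$ be the derivative of $H$ in Eq. (24) with respect to $d$. Since $\epsilon\,\partial_\epsilon d=\hat\zeta^2/3$, the function $\epsilon(2+1/H)^3$ has positive derivative exactly when $\hat\zeta^2H_d<H(1+2H)$. Direct differentiation gives

$$\hat\zeta^2H_d=D(3+D)(1+z)+2zd\,\frac{d^2+2}{\hat\Gamma^2}+z^2\,\frac{10+8d-5d^2}{\hat\Gamma^2}.$$

For $1\le d\le7/5$ we have

$$0\le z\le\tfrac12,\qquad\frac{d^2+2}{\hat\Gamma^2}\le\frac34,\qquad\frac{10+8d-5d^2}{\hat\Gamma^2}\le\frac{13}4.$$

Writing $X=zd\ge z$, we get

$$H\ge\tfrac14+D+X,\qquad\hat\zeta^2H_d\le3D+D^2+4DX+\tfrac32X+\tfrac{13}4z^2.$$

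Therefore

$$H(1+2H)-\hat\zeta^2H_d\ \ge\ \tfrac38-(D-D^2)+\tfrac12X+2X^2-\tfrac{13}4z^2\ \ge\ \tfrac18+\tfrac12z-\tfrac54z^2\ >\ 0.$$
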